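\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\K}{\mathsf K}
\newcommand{\tX}{\tilde X}
\newcommand{\tf}{\tilde f}
\newcommand{\ratto}{\dashrightarrow}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Pic}{Pic}
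\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Higher-degree maps of noncommutative rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a numerical criterion for quantizing volume-preserving rational maps, of any degree, between rational surfaces with smooth anticanonical curves. When the deformation parameter has large prime order $N$, such a map lifts to the noncommutative surfaces, and the structure sheaf pulls back to a point of some Hilbert scheme $\mathrm{Hilb}^\Delta$. We show that the least possible $\Delta$ is $\frac12\df(f)N^2+O(N)$, where the defect $\df(f)\ge 0$ is a purely commutative invariant, and that $\Delta$ stays bounded exactly when the defect vanishes. In that case the map quantizes, at very general parameters, to an embedding of Sklyanin skew fields whose index is the degree of the map.

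For maps with ordinary base points, the defect is one twelfth of the number of cusps of the branch curve plus a parity term, and it can be positive. It vanishes for multiplication by $m$ on a general rational elliptic surface. This gives embeddings of index $m^2$ which, for $m$ prime, admit no factorization.
\end{abstract}

\tableofcontents

\section{Introduction}

A rational elliptic surface with a section has two conspicuous families of fibrewise symmetries: the Fourier--Mukai transforms, and the multiplication maps $[m]$. Rains \cite{R} showed that the first family survives when the surface is made noncommutative. He constructed a deformation of every rational surface with a smooth anticanonical curve $E$, depending on a point $q\in\Pic^0(E)$, and determined all isomorphisms between the resulting surfaces. He left the morphisms of higher degree as an open problem. The maps $[m]$ are a natural test for any approach to that problem.

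The function skew field of such a surface is the Sklyanin skew field $\K(E,q)$, and the analogue of a dominant rational map of degree $n$ is an embedding $\K(E',q')\to\K(E,q)$ of index $n$. For $n=1$ there are the noncommutative Cremona transformations of \cite{PV,RSS,R}. For $n>1$, the realization of $\K(E,q)$ by symmetric difference operators supplies some examples, since one can apply an isogeny to $E$ or replace the shift by a power. These respect a ruling, and factor into steps of prime index.

In general, a map to be quantized must preserve the $2$-form with a pole on the anticanonical curve. Its graph is then Lagrangian, but usually singular, so the quantization theorems for smooth Lagrangians \cite{DS,BGKP} do not apply. Those theorems are also formal in the parameter. We work instead with the dense set of torsion parameters. If $q$ has order $N$, the noncommutative surface is a maximal order on a commutative surface, and a comparison of Brauer classes shows that every map $f$ of the kind we consider lifts to these orders. The difficulty is to control the complexity of the lift as $N$ grows.

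The right measure of complexity is the pullback of the structure sheaf. This is a torsion-free sheaf of rank $1$, and so, up to a twist, a point of the Hilbert scheme of $\Delta$ points for some $\Delta\ge 0$. Our first main result, Theorem \ref{thm:growth}, computes the least value of $\Delta$:
\[
\tfrac12\df(f)N^2-O(N)\ \le\ \Delta_{\min}\ \le\ \tfrac12\df(f)N^2+O(1).
\]
Here $f:X\ratto Y$ has degree $n$, and the \emph{defect}
\[
\df(f)=\frac{n\,c_2(Y)-c_2(X)}{12}-\max_{\xi\in\Pic(Y)_\R}\mu(\xi)
\]
involves a function $\mu$ defined by ordinary vector bundles near the branch curve. So $\Delta_{\min}$ is either bounded or of order $N^2$. Our second main result, Theorem \ref{thm:embedding}, says that in the bounded case the lifts fit into an algebraic family, and give an embedding of skew fields of index exactly $n$ at very general $(E,q)$.

Both cases occur. The fibrewise $3$-isogeny of a surface $y^2=x^3+p(t)$ has defect $1/2$, because of the six cusps of its branch curve. On a surface with twelve nodal fibres, $[m]$ has defect $0$ for every $m$. We obtain embeddings $\K(E,mq)\to\K(E,q)$ of index $m^2$, and for $m$ prime the image is a maximal division subalgebra (Theorem \ref{thm:mult}). In particular these embeddings are not compositions of the ones described above.

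Passing to algebras with large centre in order to compare Poisson maps with noncommutative ones goes back to the work of Tsuchimoto \cite{T} and Belov-Kanel and Kontsevich \cite{BK} on the Weyl algebra. The closest predecessor of our approach is the paper of Kanel-Belov and Fedorov \cite{KF}. They show that the characteristic $p$ bimodules attached to a polynomial map of the plane with Jacobian $1$ lift to characteristic $0$, along an ultrafilter, precisely when their Berest--Wilson invariants are bounded. They conjecture that this boundedness always holds. Our $\Delta$ is the elliptic counterpart of that invariant, and Section \ref{sec:generic} is a counterpart of their lifting criterion. What is new is the computation of its growth. The use of second Chern classes of orders in a fixed Morita class is due to Artin and de Jong \cite{AdJ}; see also \cite{CC}.

Section 2 recalls what we need from \cite{R}, and studies the orders near a curve that misses the anticanonical curve. Section 3 defines the defect, and Section 4 proves the growth estimate. Section 5 passes from torsion to general parameters. Section 6 computes defects.

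\medskip
{\bf Further directions}

We do not classify all embeddings. Positive defect rules out lifts at torsion parameters with bounded pullback of the structure sheaf. We have not shown that an arbitrary embedding at non-torsion $q$ specializes to lifts of this kind, so the converse of Theorem \ref{thm:embedding} remains open. It would also be good to replace ``very general'' by ``non-torsion'', and to allow singular anticanonical curves. The most degenerate case of the latter problem would contain the boundedness conjecture of \cite{KF}.

\medskip
{\bf Notation}

We work over $\C$ and write group laws additively. An \emph{anticanonical surface} $(X,C)$ is obtained from $\P^2$ by one or more successive blowups at points of a smooth cubic, whose strict transform is $C$. We write $h$ for the class of a line, $X^\circ=X\setminus C$, and $\Omega_X$ for a $2$-form with divisor $-C$. The letter $N$ always denotes a prime greater than $3$. Neighbourhoods are taken in the analytic topology. ``Bounded'' and $O(\ )$ mean uniformly in $N$ and in all noncommutative parameters, the commutative data being fixed.

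\section{Torsion parameters}

Let $(X,C)$ be an anticanonical surface. Given a genus $1$ curve $E$, a point $q\in\Pic^0(E)$, and a homomorphism $\rho:\Pic(X)\to\Pic(E)$ with $\deg\rho(D)=D\cdot C$, there is a noncommutative surface $X_{\rho;q;E}$. We use the following facts from \cite[\S\S5--7, 9--11]{R}; for (e), see also \cite{R2}.

\begin{itemize}
\item[(a)] There are line bundles $\sO(D)$ for $D\in\Pic(X)$, with $H^*(\sO)=\C$, and an autoequivalence $\theta$ with $\theta\sO(D)=\sO(D-C)$ and $\Ext^i(M,M')\cong\Ext^{2-i}(M',\theta M)^*$. Twisting by $D$ is an equivalence that changes $\rho$ by the homomorphism $D'\mapsto\pm(D\cdot D')q$. There is a class $D_a$, independent of the parameters and positive on $C$ and $h$, with $D_a\cdot c_1(M)\ge0$ for every sheaf $M$ of rank $0$.

\item[(b)] If $M$ has rank $0$, then $\chi(\sO(D),M)=\chi(M)-D\cdot c_1(M)$. If $I$ is torsion-free of rank $1$, then $\Delta(I):=(1-\chi(I,I))/2$ is nonnegative. For two such sheaves, with $D=c_1(I')-c_1(I)$,
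\begin{equation}\label{eq:RR}
\chi(I,I')=1+\tfrac12D\cdot(D+C)-\Delta(I)-\Delta(I').
\end{equation}

\item[(c)] There is a natural transformation $\theta\to\mathrm{id}$ whose cokernel is restriction to $E$, and $\sO(D)|_E$ is a line bundle of degree $D\cdot C$. If $M|_E=0$, then $\rho(c_1(M))+\chi(M)q=0$.

\item[(d)] The spaces $\Hom(\sO(ih),\sO(jh))$, with their composition, are the graded pieces $S_{j-i}$ of a three-generator Sklyanin algebra $S$ whose translation $\sigma$ satisfies $3\sigma=\pm q$.

\item[(e)] Suppose that $q$ has order $N$, that $\psi:E\to C$ is the quotient by $q$, and that $\psi_*\circ\rho$ is the restriction map $\Pic(X)\to\Pic(C)$. Then sheaves on $X_{\rho;q;E}$ are right modules over a locally free $\sO_X$-algebra $\cA$, which is Azumaya of degree $N$ on $X^\circ$. Here $\sO=\cA$, and $\theta\sO$ is an invertible ideal $\cT$ with $\cA/\cT=\psi_*\sO_E$ and $\cT^N=\cA(-C)$. Conjugation by a local generator of $\cT$ translates $E$ by $q$. Tensoring with $\sO_X(D)$ is twisting by $ND$.
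\end{itemize}

We write $\K(E,q)$ for the degree $0$ part of the graded quotient ring of $S$. Up to isomorphism it depends only on $(E,q)$, and $\K(E,q)\cong\K(E,-q)$.

In the situation of (e), we call $(E,q)$ a \emph{marked cover of level $N$} of $C$, and $\cA$ a \emph{standard order} for it. The possible $\rho$ form a torsor under $\Hom(\Pic(X),\langle q\rangle)$, on which twisting acts transitively. So the standard orders for $(E,q)$ are the algebras $\sEnd_\cA(\sO(D))$, and they all have generic fibre $\K(E,q)$. They are maximal orders, since at the generic point of $C$ they are noncommutative discrete valuation rings. By the last sentence of (e), $c_1$ of a module of rank $0$ is $1/N$ times its Chern class as an $\sO_X$-module.

Now let $B\subset X^\circ$ be a compact reduced curve with components $B_i$. We say that a vector bundle $U$ on a neighbourhood of $B$ has \emph{slope} $\xi\in\Pic(X)_\Q$ if $\deg(U|_{B_i})=\rank(U)\,\xi\cdot B_i$ for all $i$. For $G$ coherent and supported on $B$, we then have
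\begin{equation}\label{eq:slope}
\chi(U\otimes G)=\rank(U)\bigl(\chi(G)+\xi\cdot c_1(G)\bigr).
\end{equation}

A small neighbourhood that retracts to $B$ has $H^3(\Z)=0$, and has $H^2(\sO)=0$ since it has no compact component. By the exponential sequence, it carries line bundles of every multidegree, and every Azumaya algebra on it is split. Hence a standard order $\cA$ has a \emph{splitting bundle} near $B$, that is, a right module $V$ which is a vector bundle of rank $N$. The functor $G\mapsto V\otimes G$ is an equivalence from sheaves supported on $B$ to $\cA$-modules supported on $B$, and it preserves $c_1$.

\begin{lem}\label{lem:slope}
Every standard order has a splitting bundle whose slope $\xi$ lies in a fixed bounded subset of $\Pic(X)_\Q$. The order $\sEnd_\cA(\sO(D))$ then has a splitting bundle of slope $\xi-D/N$.
\end{lem}

\begin{proof}
Applying (c) to $V|_{B_i}$ gives $\rho(B_i)=-\deg(V|_{B_i})\,q$. So $B_i\mapsto\deg(V|_{B_i})/N$ defines a homomorphism to $\Q/\Z$ on the subgroup of $\Pic(X)$ generated by the $B_i$. Extend it to $\Pic(X)$ and lift it to $\Q$. The result is intersection with some $\xi$, and a twist of $V$ by a line bundle on the neighbourhood has slope $\xi$. Twisting by line bundles on $X$ moves $\xi$ into a fundamental domain for $\Pic(X)$. For the second claim, take $\sHom_\cA(\sO(D),V)$ and apply (b) to $V|_{B_i}$.
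\end{proof}

The next lemma says that a splitting bundle has almost as little cohomology as its slope permits. The point is that the error does not grow with the rank.

\begin{lem}\label{lem:cohom}
For each coherent sheaf $G$ supported on $B$ there is a constant $c$ such that every splitting bundle $V$ of every standard order satisfies
\[
h^0(V\otimes G)\le c+\max_{G'\subset G}\chi(V\otimes G'),\qquad
h^1(V\otimes G)\le c+\max_{G\twoheadrightarrow Q}\bigl(-\chi(V\otimes Q)\bigr).
\]
\end{lem}

\begin{proof}
The two inequalities are equivalent. Let $V\otimes G'$ be the submodule generated by the global sections. It suffices to bound $h^1(V\otimes G')$. Adding one section at a time filters this module with quotients $\sO/I$. Those with finite support have no $H^1$. The others are bounded in number, and their classes $\beta$ lie in a finite set determined by $G$.

For such a quotient, $h^1(\sO/I)=h^2(I)=\dim\Hom(I,\theta\sO)$. Filter the last space by the subspaces $\Hom(I,\theta^k\sO)$, $k\ge1$. A nonzero map $I\to\theta^k\sO$ is injective with cokernel of class $\beta-kC$, so $k$ is bounded by (a). Since $I=\sO$ near $C$, the $k$-th quotient of the filtration embeds in $H^0(\theta^k\sO|_E)$, which has dimension at most $k|C^2|+1$.
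\end{proof}

\section{The defect}

\begin{defn}
A \emph{crepant cover} $f:(X,C)\ratto(Y,C')$ of anticanonical surfaces is a dominant rational map such that $f^*\Omega_Y$ is a constant multiple of $\Omega_X$, and such that near $C$ the map is regular and $f^*C'=eC$ for some $e\ge1$.
\end{defn}

If $f^*\Omega_Y$ is a multiple of $\Omega_X$, then $C$ is the only divisor over $C'$ on any model of $X$, since it is the only pole of $\Omega_X$. Thus the degree of $f$ is $n=e\deg(f|_C)$. The map $f|_C$ is \'etale, as both curves have genus $1$. When $e=1$, the conditions near $C$ are only a choice of model.

\begin{prop}
A dominant volume-preserving map which is unramified at the generic point of $C$ becomes a crepant cover after blowing up points of $C$ and $C'$.
\end{prop}

\begin{proof}
Let $\hat X$ be the normalization of $Y$ in $\C(X)$. Blow up points of $C'$ until the only branch curves meeting $C'$ are exceptional, and hence transverse. In local coordinates $(z,u)$ with $C'=\{u=0\}$, each germ of $\hat X$ over a point of $C'$ then has coordinates $(z^{1/k},u)$. Since $C\to C'$ is \'etale, $k=1$. So $\hat X\to Y$ is \'etale along $C$, and a further blowup at a point of $C'$ blows up its preimages. After enough of these, the birational map $\hat X\ratto X$ is regular along $C$, and is therefore, near $C$, a sequence of blowups at points of $C$.
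\end{proof}

Fix a crepant cover $f$ of degree $n$. Let $\pi:\tX\to X$ be the minimal sequence of blowups making $\tf=f\circ\pi$ regular. Write $Z$ for its exceptional locus, and $\epsilon_1,\dots,\epsilon_s$ for the total transforms of the exceptional curves. Let $B=\tf(Z)$. Since $\Omega_X$ vanishes on $\tX$ only along $Z$, the curve $B$ contains the branch locus of $\tf$ in $Y^\circ$.

\begin{lem}
We have $\tf^*C'=eC$, so $B\subset Y^\circ$.
\end{lem}

\begin{proof}
The effective divisor $\Gamma=\tf^*C'-eC$ is disjoint from $C$ and is contracted by $\tf$. So $\Gamma^2=\Gamma\cdot\tf^*C'=0$, and $\Gamma=0$ by the Hodge index theorem.
\end{proof}

For a vector bundle $F$ of rank $r$ on a neighbourhood of $Z$, write $h^1(F)=\len R^1\pi_*F$, and set
\[
\ell(F)=\len\bigl((\pi_*F)^{**}/\pi_*F\bigr)+h^1(F),\qquad \disc(F)=\ell(\sEnd F)/r^2.
\]
The \emph{discriminant} $\disc(F)$ is unchanged if $F$ is twisted by a line bundle or replaced by $F^{\oplus k}$. As $(\pi_*F)^{**}$ is locally free, $F$ extends to $\tX$, and $\ell(F)=\chi((\pi_*F)^{**})-\chi(F)$ for any extension. Riemann--Roch for $F$ and for $\sEnd F$ then gives
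\begin{equation}\label{eq:disc}
\disc(F)=\frac{2\ell(F)}{r}-\sum_jt_j(1+t_j),\qquad t_j=\frac{c_1(F)\cdot\epsilon_j}{r}.
\end{equation}

\begin{defn}
For $\xi\in\Pic(Y)_\Q$, let $\mu(\xi)$ be the infimum of $\disc(\tf^*U)$ over all vector bundles $U$ of slope $\xi$ on neighbourhoods of $B$.
\end{defn}

\begin{lem}\label{lem:convex}
The function $\mu$ extends to a continuous $\Pic(Y)$-periodic function on $\Pic(Y)_\R$. If it takes its maximum at $\xi_0$, then for all $\xi$,
\[
\mu(\xi)\ge\mu(\xi_0)-\sum_j\bigl((\xi-\xi_0)\cdot\tf_*\epsilon_j\bigr)^2 .
\]
\end{lem}

\begin{proof}
Every rational slope occurs, and periodicity follows by twisting. Since $\ell$ is additive in direct sums, the infimum of $\ell(\tf^*U)/\rank(U)$ is a convex function of $\xi$. Put $Q(\xi)=\sum_j(\xi\cdot\tf_*\epsilon_j)^2$. By \eqref{eq:disc}, $\mu+Q$ is convex on $\Pic(Y)_\Q$, so it extends continuously. Let $l$ be a supporting affine function of $\mu+Q$ at $\xi_0$. Then $l-Q\le\mu\le\mu(\xi_0)$, with equality at $\xi_0$. So the quadratic function $l-Q$ has its maximum at $\xi_0$, and must equal $\mu(\xi_0)-Q(\xi-\xi_0)$.
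\end{proof}

\begin{defn}
Set $\delta(f)=(n\,c_2(Y)-c_2(X))/12$. The \emph{defect} of $f$ is $\df(f)=\delta(f)-\max\mu$.
\end{defn}

We next show that splitting bundles nearly attain the infimum defining $\mu$. Say that a collection of bundles near $Z$ has \emph{bounded type} if their restrictions to the components of $Z$ are sums of line bundles whose degrees lie in a fixed finite interval.

\begin{lem}\label{lem:thick}
Given a collection of bounded type, there are a line bundle $L$ and an effective divisor $Z'$ supported on $Z$ such that $\ell(F\otimes L)=h^1(Z',F\otimes L)$ for every $F$ in the collection. For an arbitrary bundle $F$, we have $\ell(F\otimes L)\ge h^1(Z',F\otimes L)$.
\end{lem}

\begin{proof}
The quotient $(\pi_*F)^{**}/\pi_*F$ embeds in $H^1_Z(F)$, which is dual to $R^1\pi_*(F^*\otimes\omega_{\tX})$. Thus
\[
h^1(F)\le\ell(F)\le h^1(F)+h^1(F^*\otimes\omega_{\tX}).
\]
The left inequality gives the last claim.

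Choose an effective exceptional divisor $A$ with $-A$ relatively ample, and filter $\sO_A$ by line bundles on components of $Z$. This gives a $k_0$ such that $F(-kA)$ and $F^*\otimes\omega_{\tX}(-kA)$ have no $H^1$ on $A$, for all $k\ge k_0$ and all $F$ in the collection. By the theorem on formal functions, these bundles have no $R^1\pi_*$. Now take $L=\sO(k_0A)$ and $Z'=2k_0A$.
\end{proof}

\begin{prop}\label{prop:min}
If $V$ is a splitting bundle near $B$ of a standard order of level $N$ on $Y$, with slope $\xi$ in a fixed bounded set, then
\[
\mu(\xi)\le\disc(\tf^*V)\le\mu(\xi)+O(1/N).
\]
\end{prop}

\begin{proof}
The first inequality holds by definition. For the second, we first check that the bundles $\tf^*V$ have bounded type. They are trivial on components of $Z$ contracted by $\tf$. For any other component $R$, put $G=\tf_*\sO_R$. Fix an ample class $H$ on $Y$ and an integer $k_0$ with $H^1(G(k_0H))=H^0(G(-k_0H))=0$. Take $k$ so large that $(k-k_0)H\pm\xi$ is ample for every $\xi$ in our set. By \eqref{eq:slope}, $\chi(V\otimes-)$ is nonnegative on quotients of $G(kH)$ and nonpositive on subsheaves of $G(-kH)$. By Lemma \ref{lem:cohom}, $h^1(R,\tf^*V(kH))$ and $h^0(R,\tf^*V(-kH))$ are bounded. This bounds the degrees of the summands of $\tf^*V|_R$.

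Take $L$ and $Z'$ from Lemma \ref{lem:thick}, and put $G_i=R^i\tf_*(L|_{Z'})$. The sheaf $G_1$ has finite length. For any $U$ of rank $r$ and slope $\xi$,
\begin{align*}
\ell(\tf^*U\otimes L)&\ge h^1(Z',\tf^*U\otimes L)=h^1(U\otimes G_0)+r\len G_1\\
&\ge r\Bigl(\len G_1+\max_{G_0\twoheadrightarrow Q}\bigl(-\chi(Q)-\xi\cdot c_1(Q)\bigr)\Bigr).
\end{align*}
For $U=V$, the first inequality is an equality, and by Lemma \ref{lem:cohom} the second is an equality up to a bounded error. The numbers $t_j$ in \eqref{eq:disc} depend only on $\xi$ and $L$. Hence $\disc(\tf^*V)\le\disc(\tf^*U)+O(1/N)$, uniformly in $U$.
\end{proof}

\section{Pulling back orders}

Ramification along the anticanonical curve is most easily handled on a root stack. Let $\cA'$ be a standard order of level $N$ on $Y$, with marked cover $(E',q')$ and ideal $\cT$. Let $\mathcal Y$ be the orbifold obtained by adjoining an $N$-th root $w$ of the local equation of $C'$. The algebra
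\[
\mathbb A'=\bigoplus_{0\le j<N}w^j\cT^{-j}
\]
on $\mathcal Y$ has direct image $\cA'$ on $Y$. Its quotient by $w$ is a crossed product for the \'etale cyclic cover $E'\to C'$. Thus $\mathbb A'$ is Azumaya, and the isotropy group acts on its fibres along $C'$ as conjugation by a matrix with $N$ distinct eigenvalues. Call an Azumaya algebra of degree $N$ with this last property \emph{regular}.

\begin{lem}\label{lem:kawasaki}
Let $C$ be a smooth genus $1$ curve on a smooth projective rational surface $X$, and let $\mathbb B$ be a regular Azumaya algebra on the $N$-th root stack $\mathcal X$ along $C$. Then
\[
\chi(\mathbb B)=N^2-\frac{N^2-1}{12}\,C^2-c_2(\mathbb B).
\]
\end{lem}

\begin{proof}
Along $C$, the algebra splits into eigenbundles $\mathbb B_j$, $j\in\Z/N\Z$, of rank $N$. These are invertible bimodules over the \'etale algebra $\mathbb B_0$, with $\mathbb B_j^{\otimes N}\cong\mathbb B_0$, so they have degree $0$. Hence $\sum_j\zeta^j\ch(\mathbb B_j)=0$ for every $N$-th root of unity $\zeta\ne1$, and the twisted sectors in Kawasaki's Riemann--Roch formula \cite{K} contribute nothing. Since $c_1(\mathbb B)=0$, we are left with
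\[
\chi(\mathbb B)=\frac{N^2}{12}\bigl(K_{\mathcal X}^2+c_2(\mathcal X)\bigr)-c_2(\mathbb B).
\]
As $C$ has genus $1$, we have $c_2(\mathcal X)=c_2(X)$ and $K_{\mathcal X}^2=(K_X+(1-1/N)C)^2=K_X^2-(1-1/N^2)C^2$. Now apply Noether's formula.
\end{proof}

Since $\chi(\cA')=1$ and $C'^2=12-c_2(Y)$, we obtain
\begin{equation}\label{eq:c2}
c_2(\mathbb A')=\frac{N^2-1}{12}\,c_2(Y).
\end{equation}

Assume from now on that $N>n$. Put $E=C\times_{C'}E'$, and let $\phi:E\to E'$ be the projection, which has degree $n/e$. Let $q$ be the deck transformation of $E\to C$ with $e\phi(q)=q'$. Then $(E',q')\mapsto(E,q)$ is a bijection between the marked covers of level $N$ of $C'$ and those of $C$.

The map $\tf$ lifts to the root stacks, and raises the isotropy group to the power $e$. So $\mathbb B=\tf^*\mathbb A'$ is regular. Let $\tilde\cB$ be its direct image on $\tX$, and define
\[
f^\sharp\cA'=(\pi_*\tilde\cB)^{**}.
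\]

\begin{lem}\label{lem:lift}
There is an isomorphism $\K(E',q')\otimes_{\C(Y)}\C(X)\cong\K(E,q)$ of $\C(X)$-algebras, under which $f^\sharp\cA'$ is a maximal order. If $\cA$ is a standard order for $(E,q)$, then $I=(f^\sharp\cA'\cdot\cA)^{**}$ is a torsion-free $\cA$-module of rank $1$, with $\sEnd_\cA(I)=f^\sharp\cA'$ and
\[
\Delta(I)=\tfrac12\bigl(1-\chi(f^\sharp\cA')\bigr).
\]
\end{lem}

\begin{proof}
Away from $C$ and the base points, $f^\sharp\cA'=f^*\cA'$ is Azumaya. At the generic point of $C'$, let $a=w^{-1}T$, where $T$ generates $\cT$. This is a unit of $\mathbb A'$ inducing translation by $q'$. Let $v$ be the $N$-th root of a local equation of $C$, and choose $k$ with $ek\equiv1\pmod N$. Then $va^k$ is invariant under the isotropy group, and generates the ideal $\tilde\cB\cap v\mathbb B$, whose quotient is the field $\C(E)$. So $\tilde\cB$ is a noncommutative discrete valuation ring at the generic point of $C$, with a uniformizer that translates $E$ by $q$. It follows that $f^\sharp\cA'$ is a maximal order. Moreover, the two central simple algebras in the statement have the same degree and the same ramification. Since $X$ is rational, they are isomorphic \cite{AM}.

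By maximality, $\sEnd_\cA(I)=f^\sharp\cA'$. The module $I$ has depth $2$, so Serre duality gives $\Ext^i(I,M)=0$ for $i>0$ and $M$ of finite length. Hence $I$ is locally projective, and $\chi(I,I)=\chi(\sEnd_\cA(I))$.
\end{proof}

The module $I$ is the pullback of the structure sheaf. We write $\Delta(f^\sharp\cA')$ for $\Delta(I)$, which is the same for every reflexive module with endomorphism algebra $f^\sharp\cA'$.

\begin{thm}\label{thm:growth}
Let $f:X\ratto Y$ be a crepant cover of degree $n$. Then $\df(f)\ge0$, and there is a constant $c$ such that for every marked cover $(E',q')$ of $C'$ of level $N>n$,
\[
\tfrac12\df(f)N^2-cN\ \le\ \min_{\cA'}\Delta(f^\sharp\cA')\ \le\ \tfrac12\df(f)N^2+c,
\]
where $\cA'$ runs over the standard orders for $(E',q')$. In particular, the minimum is bounded as $N\to\infty$ if and only if $\df(f)=0$.
\end{thm}

\begin{proof}
We have $c_2(\mathbb B)=n\,c_2(\mathbb A')$ and $C^2=12-c_2(X)$. So Lemma \ref{lem:kawasaki} and \eqref{eq:c2} give $\chi(\tilde\cB)=1-(N^2-1)\delta(f)$. Near $Z$, the bundle $\tilde\cB$ is isomorphic to $\sEnd(\tf^*V)$, where $V$ is a splitting bundle of $\cA'$. Therefore $\chi(f^\sharp\cA')=\chi(\tilde\cB)+N^2\disc(\tf^*V)$, that is,
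\begin{equation}\label{eq:main}
2\Delta(f^\sharp\cA')=(N^2-1)\,\delta(f)-N^2\disc(\tf^*V).
\end{equation}
By Lemma \ref{lem:slope} and Proposition \ref{prop:min}, $\disc(\tf^*V)\le\max\mu+O(1/N)$ for every $\cA'$. This gives the lower bound.

For the upper bound, let $\mu$ take its maximum at $\xi_0$. By Lemma \ref{lem:slope}, we can choose $\cA'$ and $V$ with slope $\xi=\xi_0+O(1/N)$. For any such choice, Lemma \ref{lem:convex} gives
\[
\disc(\tf^*V)\ge\mu(\xi)\ge\max\mu-O(1/N^2),
\]
and \eqref{eq:main} gives the bound. Finally, $\Delta\ge0$, so letting $N\to\infty$ shows that $\df(f)\ge0$.
\end{proof}

\begin{rem}
The inequality $\mu(\xi)\le\delta(f)$ is a statement about commutative surfaces. The proof shows that it is the limit of the Bogomolov-type inequality $\chi(I,I)\le1$ on the noncommutative ones.
\end{rem}

\section{General parameters}\label{sec:generic}

We recall some facts from \cite{ATV1,ATV2}. The Sklyanin algebras form an algebraic family of quadratic noetherian domains $S$ with $\dim S_k=\binom{k+2}2$, each having a central element $g\in S_3$ that cuts out $E$. The algebra $\Lambda=S[g^{-1}]_0$ has Gelfand--Kirillov dimension $2$ and quotient division ring $\K(E,q)$. It is simple if $q$ has infinite order, and is otherwise Azumaya of degree the order of $q$ \cite[Thm.~7.3]{ATV2}.

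If $q\ne0$, it follows that every homomorphism from $\Lambda$ to a division ring is injective, and so extends to $\K(E,q)$. (In the Azumaya case, a proper prime quotient has zero divisors by Tsen's theorem.) Furthermore, $\Lambda$ is generated by the $10$-dimensional space $W=g^{-1}S_3$, which contains $1$. Veronese subalgebras of quadratic algebras are quadratic, so the relations of $\Lambda$ are those in the kernel of $W\otimes W\to\Lambda$.

We use primes for the corresponding objects attached to $(E',q')$. Say that a homomorphism $\iota:\K(E',q')\to\K(E,q)$ has \emph{height at most $d$} if $a\,\iota(W')\subset S_d$ for some nonzero $a\in S_d$.

\begin{lem}\label{lem:height}
If $\df(f)=0$, then the embeddings $\K(E',q')\to\K(E,q)$ of Lemma \ref{lem:lift} have bounded height, for suitable Sklyanin presentations of the two skew fields.
\end{lem}

\begin{proof}
Choose $\cA'$ with slope $\xi_0+O(1/N)$, as in the proof of Theorem \ref{thm:growth}. The section $g$ identifies $\sO(3h)$ with a fractional right ideal $\cJ\supset\cA'$ such that $\Gamma(\cJ)=W'$. By Lemma \ref{lem:slope}, the standard order $\cA'_1=\sEnd_{\cA'}(\cJ)$ also has slope $\xi_0+O(1/N)$.

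Let $I_0$ be the module of Lemma \ref{lem:lift}, and let $I_1\supset I_0$ be the reflexive module which equals $f^{-1}\cJ\cdot I_0$ away from the base points. Then $\sEnd_\cA(I_1)=f^\sharp\cA'_1$. This is clear off $C$, and at the generic point of $C$ there is only one maximal order. So the proof of Theorem \ref{thm:growth} bounds both $\Delta(I_0)$ and $\Delta(I_1)$. The cycle of $I_1/I_0$ is the pullback of the cycle of $\cJ/\cA'$, so $c_1(I_1)-c_1(I_0)=3\pi_*\tf^*h$ is independent of $N$. Each $w\in W'$ gives a morphism $I_0\to I_1$.

After twisting, which only changes the standard order on $X$, we may assume $c_1(I_0)=0$. By \eqref{eq:RR}, there is a bounded $k$ such that $\chi(\sO(-kh),I_0)$ and $\chi(I_1,\sO(kh))$ are positive. By Serre duality and (a), the corresponding groups $\Ext^2$ vanish once $k$ exceeds a fixed bound. We may therefore choose nonzero maps
\[
u:\sO(-kh)\to I_0,\qquad v:I_1\to\sO(kh).
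\]
Identify $\K(E,q)$ with the algebra of rational endomorphisms of $\sO(-kh)$ by means of $u$. The embedding becomes $w\mapsto u^{-1}wu$. Both $vu$ and $(vu)(u^{-1}wu)=vwu$ lie in $\Hom(\sO(-kh),\sO(kh))=S_{2k}$.
\end{proof}

\begin{thm}\label{thm:embedding}
Let $f:X\ratto Y$ be a crepant cover of degree $n$ with $\df(f)=0$. For very general $(E,q)$, there are an isogeny $\phi:E\to E'$ of degree $n/e$ and an embedding
\[
\iota:\K(E',e\phi(q))\to\K(E,q)
\]
of index $n$. If some division algebra between the two has degree $r$ over the smaller one, then some field between $\C(Y)$ and $\C(X)$ has degree $r$ over $\C(Y)$.
\end{thm}

\begin{proof}
Let $d$ bound the heights in Lemma \ref{lem:height}. A homomorphism of height at most $d$ has the form $\iota(w)=a_1^{-1}a_w$ for a linear map $a:W'\to S_d$ with $a_1\ne0$. The dimension of $S_{d'}$ is quadratic in $d'$, while that of $S_{d+d'}/S_{d'}a_1$ is linear. So for some $d'$ depending only on $d$, there is a linear map $b:W'\to S_{d'}$ with
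\begin{equation}\label{eq:ore}
b_1\ne0,\qquad b_1a_w=b_wa_1\quad(w\in W').
\end{equation}
Then $\iota(w)\iota(w')=a_1^{-1}b_1^{-1}b_wa_{w'}$. Thus a pair $(a,b)$ satisfying \eqref{eq:ore} defines a homomorphism precisely when
\begin{equation}\label{eq:rel}
\sum_ib_{w_i}a_{w'_i}=0\quad\text{for every relation }\sum_iw_i\otimes w'_i\text{ of }\Lambda'.
\end{equation}

Let $\mathcal M$ be the variety parametrizing the following data: two Sklyanin algebras with $q,q'\ne0$; an isogeny $\phi:E\to E'$ of degree $n/e$ with $e\phi(q)=q'$; and a solution $(a,b)$ of \eqref{eq:ore} and \eqref{eq:rel} with $a_1\ne0$. Lemma \ref{lem:height} gives a set $P\subset\mathcal M$ with a point for every marked cover $(E,q)$ of $C$ of level $N>n$.

These marked covers are Zariski dense in the moduli space of pairs $(E,q)$. Indeed, $C$ has $N+1$ connected cyclic \'etale covers of degree $N$, and only $O(\sqrt N)$ of them can be isomorphic to a given curve. So for large $N$ some cover avoids any given finite set of $j$-invariants, and it carries at least $(N-1)/6$ inequivalent choices of $q$. Hence some irreducible component $\Sigma$ of the closure of $P$ dominates the moduli space. Let $k_0$ be a countable algebraically closed field of definition of $\Sigma$. Over a very general $(E,q)$ there is a point of $\Sigma$ which is generic over $k_0$, and we let $\iota:\K'\to\K$ be the corresponding embedding.

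To study $\iota$ we specialize it. The coefficients of finitely many elements of $\K$ and $\K'$ generate the function field of a $k_0$-variety dominating $\Sigma$. The complex points of that variety lying over $P$ are dense. So any finite list of elements and rational identities specializes to an embedding $\iota_p:\K'_p\to\K_p$ with $p\in P$, for which $\K_p=\K'_p\otimes_{\C(Y)}\C(X)$.

Bell \cite{B} proved that the quotient division ring of a finitely generated domain of Gelfand--Kirillov dimension less than $3$ is finite-dimensional over any division subalgebra of dimension at least $2$. So $\K$ has a finite basis $\beta_1=1,\dots,\beta_{n'}$ as a right $\K'$-space. Left multiplication gives a representation $\lambda$ of $\K$ on $(\K')^{n'}$, with standard basis $\mathbf e_i$, such that
\begin{equation}\label{eq:lambda}
\lambda(\beta_i)\mathbf e_1=\mathbf e_i,\qquad\lambda(\iota(w))\mathbf e_1=\mathbf e_1w\quad(w\in W').
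\end{equation}
Choose $0\ne z\in\Lambda$ such that $z^{-1}\Lambda$ contains $\iota(W')$ and the $\beta_i$. Since $\Lambda$ is finitely presented, we can specialize to a representation $\lambda_p$ of $\Lambda_p$ on $(\K'_p)^{n'}$ in which $z$ acts invertibly.

The reduced norm $\Nrd z$ then acts invertibly too. Otherwise it would have a kernel, so the module would have an associated prime $\mathfrak p\ni\Nrd z$ over the centre of $\Lambda_p$. Localizing the $\mathfrak p$-torsion would give a nonzero module over the simple algebra $\Lambda_p\otimes\kappa(\mathfrak p)$ on which the zero divisor $z$ acts injectively, which is absurd.

So $\lambda_p$ extends to $\Lambda_p[1/\Nrd z]\subset\K_p$, a ring containing $\iota_p(\Lambda'_p)$ and the specialized $\beta_i$. By \eqref{eq:lambda}, the map $x\mapsto\lambda_p(x)\mathbf e_1$ is right $\Lambda'_p$-linear and sends $\beta_i$ to $\mathbf e_i$. Thus the $\beta_i$ remain independent over $\K'_p$. We may also specialize the identities expressing $W\beta_i$ in the basis. The span of the $\beta_i$ in $\K_p$ is then stable under left multiplication by $\Lambda_p$. Being finite-dimensional, it is stable under $\K_p$, and so is everything. Hence $n'=n$. The left dimension is treated in the same way.

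Finally, given an intermediate division algebra, choose the basis so that $\beta_1,\dots,\beta_r$ span it, and specialize the identities saying that this span is stable under left multiplication by $\iota(W')$ and $\beta_1,\dots,\beta_r$. We obtain a subalgebra of $\K'_p\otimes_{\C(Y)}\C(X)$ of degree $r$ over $\K'_p$. As $\K'_p$ is central simple over $\C(Y)$, this subalgebra is the tensor product of $\K'_p$ with an intermediate field of degree $r$.
\end{proof}

\begin{rem}
An embedding exists over every point in the image of $\Sigma$, and so for a Zariski open set of $(E,q)$. Very general parameters were used only to control the index and the intermediate algebras.
\end{rem}

\section{Computing defects}

\subsection{Ordinary base points}

Call a base point \emph{ordinary} if it is resolved by one blowup and the exceptional curve maps birationally to its image. We write $\{x\}$ for the fractional part of $x$.

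\begin{prop}\label{prop:cusps}
Suppose that all base points of the crepant cover $f$ are ordinary, with exceptional curves $R_1,\dots,R_s$ and images $B_1,\dots,B_s$. Let $\kappa$ be the number of cusps, that is, the total order of vanishing of the differentials of the maps $R_j\to Y$. Then
\[
\df(f)=\frac{\kappa}{12}+\min_{\xi\in\Pic(Y)_\R}\sum_j\Bigl(\{\xi\cdot B_j\}-\frac12\Bigr)^2 .
\]
\end{prop}

\begin{proof}
If $U$ has slope $\xi$, twist $\tf^*U$ so that $t_j=\{\xi\cdot B_j\}-1$. By \eqref{eq:disc},
\[
\disc(\tf^*U)\ge\sum_j\{\xi\cdot B_j\}\bigl(1-\{\xi\cdot B_j\}\bigr).
\]
Equality holds when $U$ is a sum of line bundles whose degrees on each component of $B$ differ by at most $1$, since $\ell$ vanishes on line bundles of degree $0$ or $-1$ on each $R_j$. So the right side is $\mu(\xi)$, and it remains to show that $12\delta(f)=3s+\kappa$.

The determinant of $T_{\tX}(-\log C)\to\tf^*T_Y(-\log C')$ has divisor $\sum_jR_j$, so the cokernel is a sum of line bundles on the $R_j$. On $R_j$, the target has degree $0$ and the image has degree $2+\kappa_j$, where $\kappa_j$ counts the cusps on $R_j$. The cokernel thus has degree $-2-\kappa_j$, and contributes $-3/2-\kappa_j$ to $\ch_2$. Comparing $\ch_2$ gives
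\[
-n\,c_2(Y)+\Bigl(\frac s2+c_2(X)+s\Bigr)=-\frac{3s}2-\kappa,
\]
as required.
\end{proof}

\begin{rem}
Chern class constraints of this kind for rational self-maps of K3 surfaces were studied by Dedieu \cite{D}.
\end{rem}

\begin{cor}
There is a crepant cover of degree $3$ and defect $1/2$.
\end{cor}

\begin{proof}
Let $p(t)$ be a sextic with distinct roots. Let $X$ and $Y$ be the rational elliptic surfaces $y^2=x^3+p(t)$ and $y^2=x^3-27p(t)$, and let $C$ and $C'$ be smooth fibres over the same point. The fibrewise isogeny
\[
f(x,y)=\bigl(x+4p/x^2,\ y(1-8p/x^3)\bigr)
\]
preserves $dx/y$, so is a crepant cover, with $\delta(f)=2$. It is regular away from the cusps of the six singular fibres. At a cusp, $x$ and $y$ are local coordinates on $X$, and in terms of $w=y/x$ the map is $(4w^2-3x,\ 9wx-8w^3)$. It is resolved by one blowup, the point $w=\infty$ of the exceptional curve going to the zero section. The exceptional curve normalizes the cuspidal fibre of $Y$. So $s=\kappa=6$. The second term in Proposition \ref{prop:cusps} vanishes when $\xi$ is half the class of a section.
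\end{proof}

\subsection{Multiplication by $m$}

Let the group $G_m$ of $m$-th roots of unity act on $\C^2$ by $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$. Let $T_m$ be the germ, along its chain of $m-1$ exceptional curves, of the minimal resolution of $\C^2/G_m$. Say that a base point has \emph{type $A_{m-1}$} if the germ of $f$ there factors as
\[
(\C^2,0)\longrightarrow(\C^2,0)/G_m\ratto T_m\longrightarrow Y^\circ,
\]
where the last map is a local isomorphism.

\begin{prop}\label{prop:typeA}
Suppose that the base points of the crepant cover $f$ have types $A_{m_i-1}$. Suppose also that there is a class $\xi\in\Pic(Y)_\Q$ whose pullback to $T_{m_i}$ has degree $1/m_i$ modulo $\Z$ on each exceptional curve, for every $i$. Then $\df(f)=0$.
\end{prop}

\begin{proof}
The normalized graph of $f$ is finite of degree $n$ over $Y^\circ$. The local degrees at the points lying over a given point of the $i$-th chain sum to $m_i$, and that chain has Euler number $m_i$. Integrating the local degree against the Euler characteristic gives
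\[
n\,c_2(Y)=c_2(X)+\sum_i(m_i^2-1).
\]
Since $\df(f)\ge0$, it is enough to show that, for every $U$ of slope $\xi$, a base point of type $A_{m-1}$ contributes at least $(m^2-1)/12$ to $\disc(\tf^*U)$.

We work near this base point, and write $\gamma$ for the map from $\tX$ to $T_m$. For $0<k<m$, let $L_k$ be the pullback of $\sO(1)$ under $[x^{m-k}:y^k]:T_m\to\P^1$. It has degree $1$ on the $k$-th curve of the chain and degree $0$ on the others. Put $L_0=\sO$. The tautological bundle $\cR=\bigoplus_{0\le k<m}L_k$ satisfies $H^1(\sEnd\cR)=0$ \cite{KV}.

For $0<i\le j<m$, the number $-\gamma^*L_i\cdot\gamma^*L_j$ is the intersection multiplicity at the origin of general members of the two pencils, namely $i(m-j)$. So $-(\gamma^*L_i-\gamma^*L_j)^2=k(m-k)$, where $k=j-i$, and this also holds for $i=0$. By \eqref{eq:disc}, $\ell(L)+\ell(L^{-1})=-L^2$ for a line bundle $L$. Hence
\[
\disc(\gamma^*\cR)=\frac1{m^2}\sum_{k=1}^{m-1}k(m-k)^2=\frac{m^2-1}{12}.
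\]

Now pull $U$ back to $T_m$, and twist it to have degree $r/m$ on each curve, where $r=\rank(U)$. Then $U^{\oplus m}$ and $\cR^{\oplus r}$ have the same rank and determinant. After a common twist both are globally generated, and general sections exhibit each, near the chain, as an extension of this determinant by a trivial bundle. So they belong to one family, parametrized by a finite-dimensional vector space of extensions.

The pullback of this family to $\tX$ has bounded type. By Lemma \ref{lem:thick}, the discriminant is therefore computed by $h^1$ on a fixed projective curve, and takes its minimum on a dense Zariski open set of extensions. Since $\cR^{\oplus r}$ is rigid, all nearby extensions are isomorphic to it on any given thickening of the chain. So that minimum is $\disc(\gamma^*\cR)$, and $\disc(\gamma^*U)\ge(m^2-1)/12$.
\end{proof}

\begin{thm}\label{thm:mult}
Let $X$ be a rational elliptic surface with a section and twelve nodal fibres, and let $C$ be a smooth fibre. For every $m\ge2$, fibrewise multiplication by $m$ is a crepant cover of defect $0$. For very general $(E,q)$, it gives rise to an embedding
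\[
\K(E,mq)\to\K(E,q)
\]
of index $m^2$. If $m$ is prime, there is no division algebra strictly between the two.
\end{thm}

\begin{proof}
The map $[m]$ has degree $m^2$, multiplies $\Omega_X$ by $m$, and is regular and \'etale away from the twelve nodes. Near a nodal fibre, Tate's uniformization presents $X$ as the quotient by $\Z$ of the toric surface with charts $(\zeta/t^k,\ t^{k+1}/\zeta)$, $k\in\Z$, restricted to small $t$. In these terms $[m]$ is $(\zeta,t)\mapsto(\zeta^m,t)$.

Take $(x,y)=(\zeta,t/\zeta)$ as coordinates at the node, and put $\zeta'=\zeta^m$. The invariants $x^m,y^m,xy$ of $G_m$ are $\zeta'$, $t^m/\zeta'$ and $t$. So the minimal resolution of $\C^2/G_m$ is the union of the charts $0\le k<m$ in the target. Each node is thus a base point of type $A_{m-1}$, and each curve of its chain maps birationally to the nodal fibre. Proposition \ref{prop:typeA} applies, with $\xi$ equal to $1/m$ times the class of the section.

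Now apply Theorem \ref{thm:embedding}. We have $e=1$, and at the points of $P$ the isogeny $\phi$ has kernel $E[m]$. This is a closed condition, so it holds on $\Sigma$, and $(E',q')\cong(E,mq)$. The intermediate fields of $[m]$ correspond to the monodromy-invariant subgroups of the $m$-torsion of a smooth fibre. The monodromy group is $\SL_2(\Z)$ \cite{M}, so for $m$ prime there are no proper nontrivial such subgroups.
\end{proof}

\begin{rem}
For $m=2$, the first step in the proof of Proposition \ref{prop:cusps} is already sharp. Choose $V$ of degree $(N-1)/2$ on the nodal fibres. Then $N^2\disc(\tf^*V)\ge12\cdot(N^2-1)/4$, while $\delta=3$, so \eqref{eq:main} forces $\Delta=0$. Thus, at every level, the noncommutative duplication map pulls the structure sheaf of a suitable standard order back to a line bundle.
\end{rem}

\end{document}
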